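\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\bV}{\mathbb V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\TLp}{\mathrm{TL}_{\mathrm{pos}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
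\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the positive-dimensional components of the Ceresa torsion locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $g\geq 3$, all positive-dimensional components of the torsion locus of the Ceresa normal function are defined over $\Qb$ and are permuted by $\mathrm{Gal}(\Qb/\Q)$, whatever their Mumford--Tate group. For $g\geq 4$, only finitely many of them contain a curve with simple Jacobian. As an application, the vanishing of the $\ell$-adic Ceresa class of a complex curve not defined over $\Qb$ is independent of $\ell$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $g\geq 3$. Once a base point is chosen, a smooth complex projective curve $C$ of genus $g$ lies in its Jacobian $J$. The difference between $C$ and its image under $-1$ is the Ceresa cycle. The primitive part $\nu(C)$ of its Abel--Jacobi class does not depend on the base point. It defines an admissible normal function $\nu$ on $\cM_g$, which is not torsion \cite{Ce}.

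By \cite{BP}, the locus $\TL(\nu)$ where $\nu(C)$ is torsion is a countable union of closed subvarieties of $\cM_g$. Its \emph{components} are the maximal irreducible subvarieties that it contains, and $\TLp(\nu)$ is the union of those of positive dimension. Besides the hyperelliptic locus, $\TLp(\nu)$ contains families of genus $4$ and $5$ \cite{QZ}, infinitely many families of Picard curves \cite{LS}, and a two-parameter family of plane quartics \cite{Deng}.

Our main result is the following (see \S\ref{S4.1} and \S\ref{S4.3}).

\begin{theorem}\label{thm-main}
Let $g\geq 3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every positive-dimensional component of $\TL(\nu)$ is defined over $\Qb$, and its conjugates under $\mathrm{Gal}(\Qb/\Q)$ are components of $\TL(\nu)$.
\item Suppose $g\geq 4$. There are finitely many Shimura subvarieties $X_j\subset\mathcal A_g$, each parametrizing non-simple abelian varieties, whose preimages in $\cM_g$ contain all but finitely many of the positive-dimensional components of $\TL(\nu)$. In particular, only finitely many of these components contain a curve with simple Jacobian.
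\end{enumerate}
\end{theorem}

Kerr and Tayou \cite[Theorem 1.1 and \S4.4]{KT} proved that the positive-dimensional components with generic Mumford--Tate group $\mathrm{GSp}_{2g}$ are finite in number and satisfy (i). Their proof of the second statement uses a criterion from \cite{KOU}, and it covers the components that are ``weakly non-factor''. Charles \cite{Ch} had earlier treated zero loci along which the local system has no fixed part. Both conditions fail along the families of Picard curves.

That $\TLp(\nu)$ is not Zariski dense was shown in \cite{KT} and \cite{GZ1}; see also \cite{Hain}. Gao and Zhang \cite{GZ1} prove moreover that it lies in a proper closed subset defined over $\Q$. This does not determine the fields of definition of its components.

\begin{remark}
Part (ii) is false for $g=3$. Indeed, $\TLp(\nu)$ is dense in the surface of Picard curves, on which $\nu$ is not torsion \cite{LS}, and a very general Picard curve has simple Jacobian. For $g\geq4$ we do not know whether the $X_j$ can be omitted. We prove nothing about the isolated points of $\TL(\nu)$.
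\end{remark}

Let $\nu_\ell(C)$ be the primitive $\ell$-adic Abel--Jacobi class of the Ceresa cycle, taken over a finitely generated field of definition of $C$ and with coefficients in $\Q_\ell$. The next theorem, proved in \S\ref{S4.2}, describes $\TLp(\nu)$ in terms of Galois cohomology.

\begin{theorem}\label{thm-ell}
Let $C$ be a complex curve of genus $g\geq 3$ that cannot be defined over $\Qb$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[C]\in\TLp(\nu)$;
\item $\nu(C^\sigma)$ is torsion for every $\sigma\in\Aut(\C)$;
\item $\nu_\ell(C)=0$ for one prime $\ell$;
\item $\nu_\ell(C)=0$ for all primes $\ell$.
\end{enumerate}
For curves defined over $\Qb$, \textup{(a)} still implies \textup{(b)} and \textup{(d)}.
\end{theorem}

\subsection{Ideas of the proofs}
Along a component of $\TL(\nu)$ the topological invariant of $\nu$ vanishes, and this property survives conjugation by $\Aut(\C)$. On a conjugate, $\nu$ is therefore a constant in the intermediate Jacobian of the fixed part. The difficulty is to show that this constant is torsion. We prove in Theorem \ref{thm-fixed} that algebraic correspondences always embed the fixed part into a sum of copies of $H_1$ of an elliptic curve. The constant is then a tuple of points on that curve, and these can be conjugated.

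The main step is infinitesimal. If $\nu$ is constant to first order along a deformation of a non-hyperelliptic curve, then the Higgs field of that deformation has corank at most one. The proof starts from a formula that goes back to Harris \cite{Har}, and from the adjoint forms of Collino--Pirola \cite{CP} and Pirola--Zucconi \cite{PZ}. These produce a divisor $D$ supporting the deformation. Clifford's theorem has been applied to such divisors before \cite{BGN}; we add a residue computation that allows us to apply it to $2D$. An $\mathfrak{sl}_2$-triple then leaves two possibilities for a nonzero fixed part. One comes from divisor classes. The other comes from Weil classes, which are algebraic by a theorem of Markman \cite{Ma}. Laga and Shnidman \cite{LS} use Schoen's cycles in a similar way for Picard curves.

For Theorem \ref{thm-main}(ii) we combine the infinitesimal argument with the rank formula of Gao and Zhang \cite{GZ2}.

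\section{Preliminaries on monodromy and the Ceresa normal function}

\subsection{Families and their monodromy}\label{S2.1}

\begin{definition}
A \emph{family} is a smooth projective family of non-hyperelliptic curves of genus $g$ over a smooth connected quasi-projective complex variety $S$ of positive dimension, such that the Kodaira--Spencer map is everywhere injective and the Zariski closure $G$ of the monodromy group on $H^1$ is connected.
\end{definition}

Let $Y\subset\cM_g$ be irreducible, of positive dimension, and not contained in the hyperelliptic locus. Then a finite \'etale cover $S$ of a dense open subset of $Y$ carries a family, and we say that $S$ \emph{lies over} $Y$. If $Y$ is defined over $\Qb$, the family can be defined over a number field.

Given a family and a point $s\in S$, write $C=C_s$, $J=J(C)$ and $H=H^1(C,\Q)$, and let $\langle\ ,\ \rangle$ be the cup product. A vector $\xi\in T_sS\subset H^1(C,T_C)$ acts on $H_\C$ through the Higgs field, which maps $H^{1,0}$ to $H^{0,1}$ and kills $H^{0,1}$. The \emph{corank} of $\xi$ is the dimension of its kernel on $H^{1,0}$. By Noether's theorem $\mathrm{Sym}^2H^0(K_C)\to H^0(2K_C)$ is onto, so a nonzero $\xi$ acts nontrivially.

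We use the following standard facts \cite{De1,An}. The group $G$ is semisimple, and each of its $\Q$-simple factors has a noncompact real factor. The invariants of such a factor, or of $G$, in a tensor construction on $H$ form a subvariation of Hodge structure. Each ideal of $\fg_\R=\mathrm{Lie}\,G_\R$ is a Hodge substructure of $\End(H_\R)$. Write
\[
\fg_\C=\fn\oplus\fc,
\]
where $\fn$ comes from the noncompact simple ideals of $\fg_\R$ and $\fc$ from the compact ones. Then $\fc$ has type $(0,0)$, and every $\xi\in T_sS$ acts as an element of $\fn^{-1,1}$.

\subsection{The Ceresa normal function}\label{S2.2}
Let $P\subset\ext^3H=H^3(J,\Q)$ be the primitive part, that is, the kernel of
\[
a\wedge b\wedge c\longmapsto\langle b,c\rangle a+\langle c,a\rangle b+\langle a,b\rangle c .
\]
The Lefschetz projector onto $P$ is induced by an algebraic correspondence \cite[Appendix to \S2]{Kl}. Put $V=P^\vee(-1)$. This is a direct summand of $H_3(J,\Q)(-1)$, of weight $-1$ and level $3$. We work modulo torsion throughout, so $\nu(C)$ lies in
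\[
\cJ(V)=\mathrm{Ext}^1_{\mathrm{MHS}}(\Q(0),V)=V_\R/V .
\]

To have a cycle that needs no base point, let $\iota(x)=(2g-2)x-K_C$ and
\[
Z_C=\iota_*[C]-(-1)_*\iota_*[C]\in\CH_1(J).
\]
The image of its Abel--Jacobi class in $\cJ(V)$ is $(2g-2)^3\nu(C)$. If $C$ is hyperelliptic, then $Z_C=0$.

On a family, the spaces $V$ form a local system $\bV$, and $\nu$ is an extension of $\Q(0)$ by $\bV$. The class of the underlying extension of local systems is the \emph{topological invariant} $[\nu]\in H^1(S,\bV)$. Up to a nonzero factor it is a Leray component of the class of the relative cycle $(Z_{C_s})_s$, so it can be computed in \'etale cohomology.

If $\nu$ is torsion on $S$, then $[\nu]=0$. In the other direction, the theorem of the fixed part \cite[(4.19)]{SZ} gives
\begin{equation}\label{eq-const}
[\nu]=0\quad\Longrightarrow\quad \nu\text{ is a constant element of }\cJ(V^G)\subset\cJ(V).
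\end{equation}

\subsection{The differential of the Betti map}
Near $s$, a flat trivialization of $\bV$ lifts $\nu$ to the \emph{Betti map} $\nu_\R$, with values in $V_\R$. Let $\delta(\xi)\in V_\C$ be the $(1,0)$-derivative of $\nu_\R$ along $\xi$, divided by the factor $\pm2$ that appears in the next proof. Since $\nu$ is holomorphic and quasi-horizontal, $\delta$ is a linear map $T_sS\to V^{-1,0}$. We identify elements of $H_\C$ with harmonic forms on $C$.

\begin{lemma}[cf.\ \cite{Har}]\label{lem-formula}
Let $\xi\in T_sS$, and let $u\in\ext^3H_\C^\vee$ restrict to $\delta(\xi)$ on $P$. There are a Beltrami differential $\mu$ representing $\xi$ and smooth functions $f_\alpha$, linear in $\alpha\in H^{1,0}$, such that
\begin{equation}\label{eq-formula}
\bar\partial f_\alpha=\mu\alpha-\xi\alpha,\qquad
u(\alpha,\beta,\bar\gamma)=\int_C(f_\alpha\beta-f_\beta\alpha)\wedge\bar\gamma
\end{equation}
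for all $\alpha,\beta,\gamma\in H^{1,0}$.
\end{lemma}

\begin{proof}
Restrict the family to a disc with coordinate $t$ and $\partial_t|_0=\xi$, and trivialize it differentiably. Identify all the Jacobians with the real torus $H_1(C,\R)/H_1(C,\Z)$. The Abel--Jacobi maps based at a fixed point of $C$ become smooth maps $j_t$ from $C$ to this torus. If $a\in H_\C$ is viewed as an invariant $1$-form, then $j_t^*a$ is the harmonic representative of $a$ on $C_t$. Let $F_a$ be the contraction of $a$ with $\partial_tj_t|_{t=0}$, so that $dF_a=\partial_tj_t^*a|_{t=0}$.

The functional $\nu_\R(t)$ is the restriction to $P$ of integration over a $3$-chain with boundary $j_t(C)-(-j_t)(C)$. As $-1$ changes the sign of invariant $3$-forms, the derivative of this integral at $t=0$ is $\pm2u_0$, where
\[
u_0(a,b,c)=\int_C(F_a\,b\wedge c+F_b\,c\wedge a+F_c\,a\wedge b).
\]
Thus $u-u_0$ vanishes on $P$. It therefore equals $\lambda(a)\langle b,c\rangle+\lambda(b)\langle c,a\rangle+\lambda(c)\langle a,b\rangle$ for some $\lambda\in H_\C^\vee$. Put $f_\alpha=F_\alpha+\lambda(\alpha)$. Since $\alpha\wedge\beta=0$, the second formula follows.

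Now extend $\alpha$ to a holomorphic family of holomorphic forms $\alpha_t$. If $z_t$ is a local fibre coordinate, then $\mu=\bar\partial(\partial_tz_t)\,\partial/\partial z_0$, taken at $t=0$, represents $\xi$. The $(0,1)$-part of $\partial_t\alpha_t$ is $\mu\alpha$. Differentiating $j_t^*[\alpha_t]=\alpha_t$ shows that $\partial_t\alpha_t-dF_\alpha$ is harmonic. Its $(0,1)$-part $\mu\alpha-\bar\partial f_\alpha$ is then the harmonic representative $\xi\alpha$ of the Dolbeault class of $\mu\alpha$.
\end{proof}

\section{The fixed part along the torsion locus}

\subsection{The kernel of the Higgs field}
The case $u=0$ of the next proposition suffices for Theorems \ref{thm-main}(i) and \ref{thm-ell}. The general case is used in \S\ref{S4.3}.

\begin{proposition}\label{prop-key}
Let $S$ be a family, let $0\ne\xi\in T_sS$, and let $u\in\ext^3H_\C^\vee$ restrict to $\delta(\xi)$ on $P$. Let $\Lambda$ be the kernel of $\xi$ on $H^{1,0}$. No subspace $\Lambda_0\subset\Lambda$ of dimension at least $2$ has both of the following properties.
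\begin{enumerate}[label=\textup{(\roman*)}]
\item $u(\omega,\omega',\bar\gamma)=0$ for all $\omega,\omega'\in\Lambda_0$ and $\gamma\in H^{1,0}$.
\item If $\omega\in\Lambda$ and $\kappa\in\C$ satisfy $u(\omega,\omega',\bar\gamma)=\kappa\langle\omega',\bar\gamma\rangle$ for all $\omega'\in\Lambda_0$ and $\gamma\in H^{1,0}$, then $u(\omega,\beta,\xi\beta)=\kappa\langle\beta,\xi\beta\rangle$ for all $\beta\in H^{1,0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\Lambda_0$ exists, and take $\mu$ and $f_\alpha$ from Lemma \ref{lem-formula}. For $\omega\in\Lambda$ we have $\bar\partial f_\omega=\mu\omega$. Hence $f_\omega\omega'-f_{\omega'}\omega$ is holomorphic for $\omega,\omega'\in\Lambda$. By (i) it is zero when $\omega,\omega'\in\Lambda_0$.

Choose $0\neq\omega_0\in\Lambda_0$ and put $v=f_{\omega_0}/\omega_0$. This is a smooth vector field away from the zeros of $\omega_0$, and there
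\[
\bar\partial v=\mu,\qquad f_{\omega'}=v\omega'\quad\text{for all }\omega'\in\Lambda_0 .
\]
Solving $\bar\partial w=\mu$ locally, we see that near each point $p$ the field $v$ is the sum of a smooth vector field and a meromorphic one $v_p$. Let $D$ be the polar divisor of the $v_p$. It is nonzero, because $\mu$ is not $\bar\partial$-exact. For a holomorphic form $\omega$, the function $v\omega$ is smooth exactly when $\omega\in H^0(K_C-D)$. So
\[
k:=h^0(K_C-D)\geq\dim\Lambda_0\geq2 .
\]

We claim that
\begin{equation}\label{eq-double}
H^0(K_C-D)=H^0(K_C-2D).
\end{equation}
Let $\omega\in H^0(K_C-D)$. Then $\mu\omega=\bar\partial(v\omega)$, so $\omega\in\Lambda$ and $f_\omega=v\omega+\kappa$ for a constant $\kappa$. For $\omega'\in\Lambda_0$ this gives $f_\omega\omega'-f_{\omega'}\omega=\kappa\omega'$, so (ii) applies to $\omega$ and $\kappa$.

Given $\beta\in H^{1,0}$, put $h=v\beta-f_\beta$. Away from $D$ we have $\bar\partial h=\xi\beta$. Moreover $h\omega=f_\omega\beta-f_\beta\omega-\kappa\beta$ is smooth on $C$. By (ii) and \eqref{eq-formula},
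\[
0=\int_Ch\omega\wedge\xi\beta=-\frac12\int_{C\setminus D}d(h^2\omega).
\]
Near $p\in D$, the function $h$ is $v_p\beta$ plus a smooth function, and $(v_p\beta)\omega$ is holomorphic. So $h^2\omega$ is $(v_p\beta)^2\omega$ plus a smooth form. Stokes' theorem now gives
\[
\sum_{p\in D}\mathrm{Res}_p(\chi_p\,\beta^2)=0,\qquad\text{where }\chi_p=(v_p\omega)\,v_p .
\]
Here $\chi_p$ is a local meromorphic vector field with poles bounded by $D$. The squares $\beta^2$ span $H^0(2K_C)$ by Noether's theorem. By Serre duality, some global section of $T_C(D)$ therefore has the same principal parts as the $\chi_p$.

Since $k\geq2$, we have $\deg T_C(D)=-\deg(K_C-D)<0$. So that section is zero, and each $\chi_p$ is holomorphic. This means that $\omega$ vanishes on $2D$, which proves \eqref{eq-double}.

Finally, $k\geq g-\deg D$. Clifford's inequality for the special divisor $K_C-2D$ reads $k\leq g-\deg D$, so it is an equality. But $K_C-2D$ is not trivial, since $k\geq2$, and not canonical, since $D\neq0$. Hence $C$ is hyperelliptic, contrary to the definition of a family.
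\end{proof}

\begin{corollary}\label{cor-corank}
If $\xi\neq0$ and $\delta(\xi)=0$, then $\xi$ has corank at most one.
\end{corollary}

\begin{proof}
Otherwise take $u=0$ and $\Lambda_0=\Lambda$. Property (i) is clear, and the hypothesis in (ii) forces $\kappa=0$.
\end{proof}

\subsection{The structure of the fixed part}

\begin{proposition}\label{prop-inv}
Let $S$ be a family with a tangent vector $\xi\in T_sS$ of corank at most one. Put $I=(\ext^3H)^G$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\fn$ has no nonzero invariants in $H_\C$ or in $\ext^3H_\C$. In particular $I=0$.
\item $\dim H^G=2$, and $I$ is spanned by classes $x\wedge d$ with $x\in H^G$ and $d\in\ext^2H$ of type $(1,1)$.
\item There is a subvariation $H'\subset H$ of rank $6$ on whose fibre an imaginary quadratic field $F$ acts by Hodge endomorphisms, with signature $(2,1)$, and $I=\ext^3_FH'$.
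\end{enumerate}
\end{proposition}

\begin{proof}
By the graded Jacobson--Morozov theorem, $\xi$ belongs to an $\mathfrak{sl}_2$-triple $(\xi,[\xi,\eta],\eta)$ with $\eta\in\fn^{1,-1}$. Since $\xi^2=0$,
\[
H_\C=A\oplus R,\qquad R=\xi H_\C\oplus\eta H_\C,
\]
where $\mathfrak{sl}_2$ acts trivially on $A$ and $R$ is a sum of standard representations. The space $A$ is the sum of its parts $A^{1,0}$ and $A^{0,1}$, and each has dimension equal to the corank of $\xi$. The semisimple algebra $\fc$ preserves these parts, so it kills $A$. As $H_\C^\fn\subset A$, it follows that $H_\C^\fn=H^G_\C$.

The element $-1\in\mathrm{SL}_2$ acts by $-1$ on $R$, and $\ext^3A=0$. Hence
\begin{equation}\label{eq-sl2}
(\ext^3H_\C)^{\mathfrak{sl}_2}=A\otimes(\ext^2R)^{\mathfrak{sl}_2}.
\end{equation}
The last factor lies in $\xi H_\C\wedge\eta H_\C$, so it has type $(1,1)$.

Suppose that $H^G\neq0$. It is a Hodge structure of weight one, so $H^G_\C=A$ has dimension $2$. Then $R=A^\perp$ is rational and $G$-stable, and \eqref{eq-sl2} gives (b).

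Suppose now that $H^G=0$ and that (a) fails. The space $(\ext^3H_\C)^\fn$ is the complexification of a nonzero real Hodge structure. By \eqref{eq-sl2} its only types are $(2,1)$ and $(1,2)$. A nonzero element $w$ of type $(2,1)$ has the form $\alpha\wedge Q$, where $\alpha$ spans $A^{1,0}$ and $Q\in\ext^2R$. Consider the $\fn$-module
\[
W=\{x\in H_\C: x\wedge w=0\}.
\]
It is compatible with the Hodge decomposition. It has dimension $3$ if $Q$ is decomposable, and it equals $\C\alpha$ otherwise. Since $H_\C^\fn=0$, it must be irreducible of dimension $3$.

Thus $W$ is the $\fn$-module generated by $\alpha$. In particular it does not depend on $w$, it is killed by $\fc$, and $w$ spans $\ext^3W$. Consequently
\[
(\ext^3H_\C)^\fn=\ext^3W\oplus\ext^3\overline W=I_\C .
\]
We have $\dim W^{1,0}=2$, so $W\neq\overline W$ and hence $W\cap\overline W=0$. The image $H'$ of the contraction $I\otimes\ext^2H^\vee\to H$ is a subvariation with $H'_\C=W\oplus\overline W$.

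The decomposable lines in $I_\C$ are $\ext^3W$ and $\ext^3\overline W$. They form a pair defined over $\Q$, and complex conjugation exchanges them. So $W$ is defined over an imaginary quadratic field $F\subset\C$. Letting $F$ act on $W$ by scalars and on $\overline W$ by their conjugates, we obtain (c).
\end{proof}

A cycle $\Gamma\in\CH^2(J\times E)_\Q$, with $E$ an elliptic curve, induces a map $\Gamma^*\colon H^1(E,\Q)\to H^3(J,\Q)(1)$. It also induces the transpose $\Gamma_*\colon H_3(J,\Q)(-1)\to H_1(E,\Q)$, and a map $\Gamma_*\colon\CH_1(J)_\Q\to\CH_0(E)_\Q$.

\begin{definition}
Cycles $\Gamma_1,\dots,\Gamma_n\in\CH^2(J\times E)_\Q$ \emph{detect the fixed part} of $S$ at $s$ if the maps $\Gamma_{i*}$ on $H_3(J,\Q)(-1)$ factor through the quotient $V$, and the resulting map $V^G\to H_1(E,\Q)^n$ is injective.
\end{definition}

\begin{theorem}\label{thm-fixed}
Let $S$ be a family with $[\nu]=0$. Then at every $s\in S$ the fixed part is detected by cycles on $J\times E$, for some elliptic curve $E$.
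\end{theorem}

\begin{proof}
By \eqref{eq-const} the Betti map is locally constant, so $\delta=0$. By Corollary \ref{cor-corank}, Proposition \ref{prop-inv} applies.

It is enough to find cycles $\Gamma_i$ such that the images of the $\Gamma_i^*$ span $I$. Indeed, after composing with the projector onto $P$, these images span $P^G$. As $G$ is semisimple, an element of $V^G$ vanishing on $P^G$ is zero.

In case (a) no cycles are needed. In case (b) there is a homomorphism $q\colon J\to E$ with $q^*H^1(E,\Q)=H^G$. By the Lefschetz theorem on $(1,1)$-classes, we may take for $\Gamma_i$ the intersections of the graph of $q$ with pullbacks of divisors on $J$.

In case (c) there is a homomorphism $q\colon J\to B$ onto an abelian threefold with $q^*H^1(B,\Q)=H'$. Let $E$ have complex multiplication by $F$, acting so that $B\times E$ has signature $(2,2)$. Then $B\times E$ is of Weil type, and its Weil classes form the space
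\[
\ext^3_FH^1(B,\Q)\otimes_FH^1(E,\Q)\subset H^3(B,\Q)\otimes H^1(E,\Q).
\]
A nonzero Weil class, viewed as a correspondence, maps $H^1(E,\Q)$ onto $\ext^3_FH^1(B,\Q)$.

Choose a product polarization compatible with $F$. Its discriminant in $\Q^\times/\mathrm{Nm}(F^\times)$ is the determinant of a Hermitian form of signature $(2,2)$, so it is represented by a positive integer. Multiplying the polarization of $E$ by that integer makes the discriminant $1$. By \cite[Theorem 1.5]{Ma}, the Weil classes on any polarized abelian fourfold of Weil type with discriminant $1$ are algebraic. Pulling back a nonzero one to $J\times E$ gives the required cycle.
\end{proof}

\section{Applications}

\subsection{Fields of definition}\label{S4.1}

\begin{lemma}\label{lem-criterion}
Suppose that $\Gamma_1,\dots,\Gamma_n$ detect the fixed part of a family $S$ at $s$. Put $p_i=\Gamma_{i*}Z_C\in E(\C)\otimes\Q$. Then $\nu$ is torsion on $S$ if and only if $[\nu]=0$ and all the $p_i$ vanish.
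\end{lemma}

\begin{proof}
Both conditions imply $[\nu]=0$. By \eqref{eq-const} we may thus assume that $\nu$ is a constant $\nu_0\in\cJ(V^G)$. Abel--Jacobi maps commute with correspondences, so the image of $(2g-2)^3\nu_0$ under
\[
\cJ(V^G)\longrightarrow\cJ(H_1(E,\Q))^n=(E(\C)\otimes\Q)^n
\]
is $(p_1,\dots,p_n)$. This map is injective, because an injection of polarizable Hodge structures splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}\textup{(i)}]
Let $Y\subset\TL(\nu)$ be a closed irreducible subvariety of positive dimension, and let $\sigma\in\Aut(\C)$. We show that $Y^\sigma\subset\TL(\nu)$. This is clear if $Y$ lies in the hyperelliptic locus.

Otherwise, let $S$ be a family lying over $Y$. Theorem \ref{thm-fixed} provides cycles $\Gamma_i$ detecting its fixed part at a point $s$. By Lemma \ref{lem-criterion}, $[\nu]=0$ and $p_i=0$ for all $i$.

Conjugation by $\sigma$ identifies the \'etale fundamental groups of $S$ and $S^\sigma$, and the $\ell$-adic cohomology groups of conjugate varieties, compatibly with cycle classes. Comparing with singular cohomology, we find that $S^\sigma$ is a family, that its topological invariant vanishes, and that the $\Gamma_i^\sigma$ detect its fixed part at $s^\sigma$. Moreover $\Gamma^\sigma_{i*}Z_{C^\sigma}=p_i^\sigma=0$. By Lemma \ref{lem-criterion}, $\nu$ is torsion on $S^\sigma$, and hence on $Y^\sigma$.

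So $\Aut(\C)$ permutes the positive-dimensional components of $\TL(\nu)$. There are countably many of them, and a subvariety with countably many conjugates is defined over $\Qb$.
\end{proof}

\subsection{The $\ell$-adic Ceresa class}\label{S4.2}
Let $C$ be defined over a finitely generated field $k\subset\C$, and put $V_\ell=V\otimes\Q_\ell$. We define $\nu_\ell(C)\in H^1(k,V_\ell)$ as the image of the $\ell$-adic Abel--Jacobi class of $Z_C$ \cite[\S9]{Ja}. Restriction to a finitely generated extension of $k$ is injective on this group, so the vanishing of $\nu_\ell(C)$ does not depend on $k$.

Consider a relative curve over a smooth geometrically connected variety $S_0$ over a number field $k_0$. The classes $\nu_\ell$ of its fibres are pulled back from a single class
\[
c_\ell\in H^1(\pi_1(S_0),V_\ell).
\]
The restriction of $c_\ell$ to the geometric fundamental group is a nonzero multiple of $[\nu]$. The Galois group of the function field of $S_0$ surjects onto $\pi_1(S_0)$. Hence $c_\ell=0$ if and only if $\nu_\ell$ vanishes for the generic fibre.

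\begin{proof}[Proof of Theorem \ref{thm-ell}]
We may assume that $C$ is not hyperelliptic. Let $Y$ be the smallest closed subvariety of $\cM_g$ defined over $\Qb$ that contains $[C]$. It has positive dimension. We show that each of the four conditions is equivalent to $Y\subset\TL(\nu)$.

For (a) this follows from Theorem \ref{thm-main}(i), which also shows that (a) implies (b). Conversely, the conjugates of $[C]$ over $\Qb$ fill $Y(\C)$ outside countably many proper subvarieties. Since $\TL(\nu)$ is a countable union of closed subvarieties, (b) implies $Y\subset\TL(\nu)$.

Now fix $\ell$. Choose a family $S$ lying over $Y$, with a model $S_0$ over a number field $k_0$, and a generic point $s$ with $C_s\cong C$. Each of the conditions $Y\subset\TL(\nu)$ and $\nu_\ell(C)=0$ implies $[\nu]=0$, so we may assume this. Take $E$ and $\Gamma_i$ as in Theorem \ref{thm-fixed}, and let $k\supset k_0(s)$ be a finitely generated field over which they are defined.

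By inflation--restriction, $c_\ell$ comes from $H^1(k_0,V_\ell^G)$. So $\nu_\ell(C)$ is the image of a class $x\in H^1(k,V_\ell^G)$. The image of $V^G$ in $H_1(E^n,\Q)$ is the homology of an abelian subvariety of $E^n$. After enlarging $k$, Poincar\'e reducibility therefore splits the injection of Galois modules $V_\ell^G\to H_1(E,\Q_\ell)^n$.

It follows that $\nu_\ell(C)=0$ if and only if all the classes $\Gamma_{i*}\nu_\ell(C)$ vanish. These are the Kummer classes of the points $p_i$. As $E(k)$ is finitely generated, they vanish if and only if the $p_i$ do. By Lemma \ref{lem-criterion}, this is equivalent to $Y\subset\TL(\nu)$.

Finally, let $[C]$ be a $\Qb$-point of a positive-dimensional component $Y$. Then (b) follows from Theorem \ref{thm-main}(i). For (d), take for $S_0$ a desingularization of a component of the preimage of $Y$ in the moduli space with level $3$ structure. It surjects onto $Y$. By the case already treated, $\nu_\ell$ vanishes for its generic fibre. Hence $c_\ell=0$ and $\nu_\ell(C)=0$.
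\end{proof}

\subsection{Components with simple Jacobian}\label{S4.3}
We first recall two results. For a family $S$, let $\cG$ be the generic Mumford--Tate group of the mixed variation defined by $\nu$, and let $U\subset V$ be its unipotent radical. Then $U$ is a subvariation, and $\nu_\R$ takes values in a rational translate of $U_\R$. For a normal subgroup $N\subset\cG$, let $\varphi_{/N}$ be the period map of $\nu$ followed by the quotient by $N$. The fibres of this quotient on the period domain are the $N(\R)^+$-orbits.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{GZ2}}]\label{thm-GZ}
The set of points of $S$ at which the fibre of the Betti map has positive dimension is Zariski closed. The maximal rank of $\delta$ on $S$ is
\[
r=\min_{N\trianglelefteq\cG}\Big(\dim\varphi_{/N}(S)+\tfrac12\dim(U\cap N)\Big).
\]
\end{theorem}

The second result is Satake's classification \cite{Sa}, \cite[\S1.3]{De2}. Let $L$ be either $H$ or a subvariation of $V$ of level one. On each irreducible summand of $L_\C$, at most one simple ideal $\fs$ of $\fn$ acts nontrivially. The table lists the possible real forms of $\fs$, the nontrivial irreducible $\fs$-modules that can occur, and the number $d_\fs=\dim\fs^{-1,1}$.
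\[
\begin{array}{l|l|l}
\text{real form}&\text{modules}&d_\fs\\ \hline
\mathfrak{sp}(2n,\R),\ n\geq2&\text{standard}&n(n+1)/2\\
\mathfrak{su}(p,q),\ p,q\geq2,\ p+q\geq5&\text{standard and its dual}&pq\\
\mathfrak{so}^*(2n),\ n\geq5&\text{standard}&n(n-1)/2\\
\mathfrak{su}(p,1),\ p\geq1&\text{exterior powers of the standard}&p\\
\mathfrak{so}(n,2),\ n\geq4&\text{spin or half-spin}&n
\end{array}
\]
Each such module $\rho$ has a decomposition $\rho^{1,0}\oplus\rho^{0,1}$ that induces the Hodge decomposition on its isotypic component.

In the last two rows, a nonzero symplectic module built from the listed ones has dimension at least $2d_\fs$. To check this in low rank, recall that a module which is not self-dual occurs together with its dual, and that the $8$-dimensional spin modules of $\mathfrak{so}_7$ and $\mathfrak{so}_8$ are orthogonal and so occur with even multiplicity.

\begin{proof}[Proof of Theorem \ref{thm-main}\textup{(ii)}]
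The Zariski closure of $\TLp(\nu)$ has finitely many irreducible components. Those contained in $\TL(\nu)$ are components of $\TL(\nu)$. Let $Y$ be one of the others, and let $S$ be a family lying over $Y$. It suffices to prove that the variation $H$ on $S$ is not simple.

Assume that it is simple. We will construct $\xi$ and $\Lambda_0$ contradicting Proposition \ref{prop-key}.

Positive-dimensional subvarieties on which $\nu$ is torsion are Zariski dense in $S$. So $r<\dim S$ by Theorem \ref{thm-GZ}. By Corollary \ref{cor-corank}, every tangent space of $S$ contains a vector $\xi_0$ of corank at most one. Since $H$ is simple and $g\geq4$, we are in case (a) of Proposition \ref{prop-inv}. Thus $\fn$ has no invariants in $H_\C$ or in $V_\C$. Also $U\neq0$, because $\nu$ is not torsion on $S$.

\smallskip\noindent\emph{Step 1: multiplicities.}
As $H$ is simple, each $\Q$-simple factor of $G$ acts nontrivially on every irreducible $\fg_\C$-summand of $H_\C$. If $G_1$ and $G_2$ are two such factors, consider a summand on which a noncompact factor of $G_2$ acts. There $G_1$ acts through compact factors. So one of the following holds:
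\begin{itemize}
\item[(I)] $G$ is $\Q$-simple and $\fc=0$;
\item[(II)] every $\Q$-simple factor of $G$ has a compact real factor.
\end{itemize}

In case (II), every irreducible $\fn$-module occurring in $L_\C$, for $L$ as above, has multiplicity at least $2$. To see this, let $\pi$ be an irreducible $\fg_\C$-summand of $L_\C$. On some $\Aut(\C)$-conjugate of $\pi$, an ideal of $\fc$ acts nontrivially. So does an ideal of $\fn$, since $\fn$ has no invariants. Hence at least two simple ideals of $\fg_\C$ act nontrivially on $\pi$, and one of them lies in $\fc$.

\smallskip\noindent\emph{Step 2: $U$ has level one and $\dim S>\frac12\dim U$.}
Let $N$ attain the minimum in Theorem \ref{thm-GZ}. Since $r<\dim S$, a general fibre of $\varphi_{/N}$ has dimension greater than $\frac12\dim(U\cap N)$.

Along such a fibre, $\nu_\R$ is constant modulo $(U\cap N)_\R$. Indeed, the values of the Betti coordinate modulo this subspace form an affine space on which $\cG(\R)$ acts transitively. The reductive group $N/(U\cap N)$ fixes one point of it, and being normal it fixes all of them. Hence $\delta$ maps the tangent space of the fibre to $(U\cap N)^{-1,0}$, and so it kills a nonzero vector $\xi$ tangent to the fibre.

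Suppose that a $\Q$-simple factor of $G$ is not contained in the image of $N$ in $\cG/U$. Then the component of $\xi$ in that factor is zero. In case (I), $\xi$ then acts as zero. In case (II), it has corank at least $2$ by Step 1. Both contradict Corollary \ref{cor-corank}.

So the image of $N$ contains $G$. Since $N$ acts trivially on $U/(U\cap N)$ and $V^G=0$, we get $U\subset N$. Therefore
\[
\tfrac12\dim U\leq r\leq\dim U^{-1,0}.
\]
Together with $r<\dim S$, this proves both assertions.

\smallskip\noindent\emph{Step 3: the shape of $\delta(\xi)$.}
Fix $s$ and put $T=T_sS$. Decompose
\[
H_\C=\bigoplus_\fs H_\fs=\bigoplus_\rho\rho\otimes M_\rho,\qquad U_\C=\bigoplus_\fs U_\fs ,
\]
where $\fs$ runs over the simple ideals of $\fn$ and $\rho$ over the irreducible $\fn$-modules occurring in $H_\C$. Put $r_\fs=\frac12\dim U_\fs$. By Step 2,
\begin{equation}\label{eq-budget}
\dim T>\sum_\fs r_\fs .
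\end{equation}
Call $\fs$, and the modules $\rho$ occurring in $H_\fs$, \emph{passive} if $r_\fs=0$, \emph{small} if $d_\fs\leq r_\fs$, and \emph{large} if $0<r_\fs<d_\fs$. Since $U_\fs$ is symplectic, a large $\fs$ lies in one of the first three rows of the table.

View $V_\C$ as a submodule of $\ext^3H_\C^\vee$. The ideals other than $\fs$ kill $U_\fs$, so
\[
U_\fs\subset\ext^3H_\fs^\vee+H_\fs^\vee\wedge(\ext^2H_\C^\vee)^\fn .
\]
If $\fs$ is large, the first summand can be dropped. Indeed, by the first fundamental theorem of invariant theory, in the first three rows the invariants in a tensor product of four standard or dual modules are spanned by products of two pairings.

Let $(\theta_k)$ be a basis of $(\ext^2H_\C^\vee)^\fn$. By complete reducibility, there are $\fn$-equivariant maps $u\mapsto\lambda_k\in H_\C^\vee$ and $u\mapsto u'$ on $U_\C$ such that
\[
u=\sum_k\lambda_k\wedge\theta_k+u',\qquad u'\in\bigoplus_{\fs\text{ small}}\ext^3H_\fs^\vee .
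\]
Write $\theta_k(x,y)=\langle a_kx,y\rangle=\langle x,a_ky\rangle$. Then $a_k\in\prod_\rho\End(M_\rho)$, so $a_k$ preserves $H^{1,0}$ and commutes with every $\xi\in T$.

Now take $u=\delta(\xi)$, and put $a_\omega=\sum_k\lambda_k(\omega)a_k$. Let $\omega,\omega'$ lie in the kernel $\Lambda$ of $\xi$ on $H^{1,0}$, and let $\beta,\gamma\in H^{1,0}$. The forms $\theta_k$ vanish on $H^{1,0}\times H^{1,0}$, and $\theta_k(\xi\beta,\omega)=-\theta_k(\beta,\xi\omega)=0$. Hence
\begin{equation}\label{eq-shape}
\begin{aligned}
u(\omega,\omega',\bar\gamma)&=\langle a_\omega\omega'-a_{\omega'}\omega,\bar\gamma\rangle+u'(\omega,\omega',\bar\gamma),\\
u(\omega,\beta,\xi\beta)&=\langle\beta,a_\omega\xi\beta\rangle+u'(\omega,\beta,\xi\beta).
\end{aligned}
\end{equation}
If $\omega$ lies in the sum of the passive $H_\fs$, then $u'(\omega,\cdot,\cdot)=0$, and $a_\omega=0$ by equivariance.

\smallskip\noindent\emph{Step 4: passive ideals.}
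Suppose that a passive ideal exists. Since $U$ is a nontrivial rational representation, $G$ is then not $\Q$-simple, and we are in case (II). All the $M_\rho$ have dimension at least $2$, so no vector of $T$ has corank exactly one. In particular $\xi_0$ has corank zero. Thus, for every $\rho$,
\[
\Delta_\rho(\xi)=\det(\xi\colon\rho^{1,0}\to\rho^{0,1})
\]
is a nonzero homogeneous polynomial on $T$, of degree $\frac12\dim\rho$.

Let $\rho$ be passive. Suppose that $\Delta_\rho(\xi)=0$, while $\Delta_{\rho'}(\xi)\neq0$ for all non-passive $\rho'$. Then $\Lambda$ has dimension at least $2$ and lies in the sum of the passive $H_\fs$. Both expressions in \eqref{eq-shape} vanish, so $\Lambda_0=\Lambda$ contradicts Proposition \ref{prop-key}. By the Nullstellensatz, $\Delta_\rho$ therefore shares an irreducible factor with $\Delta_{\rho'}$ for some non-passive $\rho'$.

\smallskip\noindent\emph{Step 5: the choice of $\xi$.}
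For large $\rho$, let $b_1,\dots,b_{m_\rho}$ be a basis of the $\fn$-invariant pairings $U_\C\times\rho\to\C$. Impose the following conditions on $\xi\in T$.
\begin{enumerate}
\item For each small $\fs$, the component of $\xi$ in $\fs$ vanishes.
\item For each large $\rho$, the map
\[
\rho^{1,0}\to\rho^{0,1}\oplus\C^{m_\rho},\qquad\omega\mapsto\big(\xi\omega,\ (b_i(\delta(\xi),\omega))_i\big)
\]
is not injective.
\item If a passive ideal exists, then for each large $\rho$ every irreducible factor of $\Delta_\rho$ vanishes at $\xi$.
\end{enumerate}
We check that the conditions attached to $\fs$ have codimension at most $r_\fs$. For small $\fs$ this is the inequality $d_\fs\leq r_\fs$.

Let $\fs$ be large. The modules $\rho$ in $H_\fs$ are the standard one and its dual, which may coincide. They have the same dimension $e\geq4$ and the same $m_\rho=m\geq1$, and $r_\fs=\sum_\rho me/2$. The map in (2) is linear in $\xi$. The existence of $\xi_0$ gives $\dim\rho^{1,0}\leq\dim\rho^{0,1}+1$. So (2) is a determinantal condition of codimension at most
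\[
\dim\rho^{0,1}-\dim\rho^{1,0}+m+1 .
\]
By duality the first two terms cancel in the sum over $\rho$, and $m+1\leq me/2$.

If a passive ideal exists, then $m\geq2$ by Step 1. The number $e$ is even by Step 4, and $\mathfrak{sp}(4,\R)$ is not large when $m\geq 2$, so $e\geq6$. Condition (3) adds at most $e/2$ equations for each $\rho$. We still have $m+1+e/2\leq me/2$, because $(m-1)(e/2-1)\geq2$.

All three conditions hold at $\xi=0$. By \eqref{eq-budget} and the dimension theorem, they also hold at some $\xi\neq0$, which we now fix.

\smallskip\noindent\emph{Step 6: the contradiction.}
For large $\rho$, choose $\omega_\rho\neq0$ in the kernel of the map in (2). If a passive ideal exists, then (1) and (3) show that every irreducible factor of every non-passive $\Delta_{\rho'}$ vanishes at $\xi$. So for passive $\rho$, Step 4 lets us choose $0\neq\omega_\rho\in\rho^{1,0}$ with $\xi\omega_\rho=0$. Put
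\[
\Lambda_0=\bigoplus_{\rho\text{ not small}}\omega_\rho\otimes M_\rho\ \subset\ \Lambda .
\]

For $x\in M_\rho$, the map $(u,y)\mapsto\lambda_k(y\otimes x)$ is an invariant pairing $U_\C\times\rho\to\C$. Hence $a_{\omega'}=0$ for all $\omega'\in\Lambda_0$. Also $u'(\omega',\cdot,\cdot)=0$. By \eqref{eq-shape}, property (i) of Proposition \ref{prop-key} holds.

If $\omega$ and $\kappa$ are as in property (ii), then \eqref{eq-shape} shows that $a_\omega$ acts as $\kappa$ on $\Lambda_0$. It therefore acts as $\kappa$ on $\rho\otimes M_\rho$ for every $\rho$ that is not small. By (1), $\xi\beta$ lies in the sum of these spaces. Thus $a_\omega\xi\beta=\kappa\,\xi\beta$ and $u'(\omega,\beta,\xi\beta)=0$, and (ii) holds.

It remains to show that $\dim\Lambda_0\geq2$. Some ideal is not small, since otherwise $\xi$ would act as zero. Suppose that $\dim\Lambda_0=1$. Then exactly one $\rho$ is not small, and it has multiplicity one. So we are in case (I), and $\rho$ is large and symplectic. Its ideal therefore has real form $\mathfrak{sp}(2n,\R)$.

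In case (I), $\Aut(\C)$ permutes the ideals $\fs$ transitively and preserves $r_\fs$. They all have type $C_n$, so they also have the same $d_\fs$. Hence all of them are large, and there is only one. Then $H_\C=\rho$ and $G=\mathrm{Sp}_{2g}$, so $V$ is irreducible of level $3$. This is impossible, because $U\neq0$ has level one.

So $\dim\Lambda_0\geq2$, which contradicts Proposition \ref{prop-key}.
\end{proof}

\end{document}
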